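\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\BB}{\mathsf{BB}}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\lt}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{The proof-theoretic strength of\\ the Erd\H{o}s sumset theorem}
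\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moreira, Richter and Robertson proved that every set of positive density contains a sum $B+C$ of two infinite sets. With Kra, they proved that it contains a translate of the pairwise sums of one infinite set. We show that both theorems have exactly the $\forall\Pi^0_4$ consequences of $\Sigma^0_2$-induction, so neither is finitistically reducible. For each fixed density, they are $\forall\Pi^0_4$-conservative over $\RCA+\BSig_2$. The argument is finitary. It also gives an elementary proof of both theorems, and Ackermannian upper and lower bounds for a Paris--Harrington version.
\end{abstract}

\section{Introduction}

A set $A\subseteq\NN$ is \emph{$\delta$-dense} if for every $n$ there is an interval $J$ with $\min J>n$, $|J|\geq n$ and $|A\cap J|\geq\delta|J|$. Having positive upper Banach density means being $\delta$-dense for some $\delta>0$. We always take $1/\delta$ to be an integer. Write $B\oplus B=\{b+b' : b,b'\in B,\ b\neq b'\}$. Conjectures of Erd\H{o}s~\cite{erdos} led to the following two theorems, proven in \cite{mrr} and \cite{kmrr} respectively.
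\begin{quote}
$\BC$: Every set of positive lower density contains $B+C$ for some infinite sets $B$ and $C$.

$\BB$: For every $\delta>0$, every $\delta$-dense set contains $B\oplus B+t$ for some infinite set $B$ and some $t\in\{0,1\}$.
\end{quote}
We write $\BB_\delta$ for the second statement with $\delta$ fixed. Splitting $B$ in two shows that $\BB$ implies $\BC$. The theorem of~\cite{mrr} holds for upper Banach density, and in that form it lies between the two statements.

Erd\H{o}s was looking for a density version of Hindman's theorem, as Szemer\'edi's theorem is a density version of van der Waerden's. Szemer\'edi's theorem has combinatorial proofs and primitive recursive bounds. The known proofs of $\BC$ and $\BB$ use ultrafilters or ergodic theory. This raises the problem of whether these theorems can be reduced to finitary mathematics, and at what cost.

Reverse mathematics~\cite{simpson} makes the problem precise. Its base theory $\RCA$ has $\Delta^0_1$-comprehension and $\Sigma^0_1$-induction. Adding weak K\"onig's lemma gives $\WKL$, and adding arithmetic comprehension gives $\ACA$. We write $\ISig_n$ and $\BSig_n$ for $\Sigma^0_n$-induction and $\Sigma^0_n$-collection. A $\forall\Pi^0_n$ sentence is the universal closure of a $\Pi^0_n$ formula with set variables. A statement is \emph{finitistically reducible} if, added to $\RCA$, it is $\Pi^0_2$-conservative over primitive recursive arithmetic ($\PRA$).

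\begin{maintheorem}\label{main}\
\begin{enumerate}
\item[(1)] $\RCA\vdash\BC\to\ISig_2$.
\item[(2)] $\WKL+\BB$ is $\forall\Pi^0_4$-conservative over $\RCA+\ISig_2$.
\item[(3)] For every standard $\delta$, $\WKL+\BB_\delta$ is $\forall\Pi^0_4$-conservative over $\RCA+\BSig_2$.
\end{enumerate}
\end{maintheorem}

The lower bound applies to the weakest statement and the upper bound to the strongest. So all of them have the same $\forall\Pi^0_4$ consequences as $\ISig_2$, and by (3) this strength comes from quantifying over the density.

There is a purely combinatorial counterpart. Let $F_0(x)=x+1$, and let $F_{i+1}(x)$ be the result of applying $F_i$ to $x$ exactly $x+1$ times. Let $E(k)$ be the least $N$ with the following property: every $A\subseteq[1,N]$ with $|A\cap[1,x]|\geq x/k-1$ for all $x\leq N$ contains $B\oplus B+t$, for some $t\in\{0,1\}$ and some non-empty set $B$ of positive integers with $|B|\geq k\min B$.

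\begin{theorem}\label{ack}
There is a constant $c$ such that, for all $k,n\geq1$,
$$E(k)\leq F_{16k+c}(32k^2)\qquad\text{and}\qquad E(8^{4n})>F_n(1).$$
In particular, $E$ has no primitive recursive bound.
\end{theorem}

The same finite lemmas give a proof of $\BB$ that uses neither ergodic theory nor ultrafilters (Section~\ref{sec:elementary}). Nathanson~\cite{nathanson} asked for purely combinatorial proofs already for the partial results of~\cite{dinasso}.

\subsection{Organization of the paper}

Section~\ref{sec:sumsets} reviews earlier work and proves the lower bounds. Section~\ref{sec:large} sets up the largeness notions. The combinatorial core occupies Section~\ref{sec:graphs}, on colorings of sum graphs, and Section~\ref{sec:cliques}, on large cliques. Section~\ref{sec:cons} derives the conservation theorems and the applications, and Section~\ref{sec:open} lists open questions.

\section{Sumsets in dense sets}\label{sec:sumsets}

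\subsection{Earlier work}

\textit{Infinite sumsets.} Di Nasso et al.~\cite{dinasso} found $B+C$ in sets of upper Banach density above $1/2$. The general case is due to Moreira, Richter and Robertson~\cite{mrr}, with later proofs by Host~\cite{host} and in~\cite{short}. Kra, Moreira, Richter and Robertson~\cite{kmrr} proved $\BB$. If $t$ is allowed to be arbitrary, they also obtain $B\subseteq A$. We do not treat that refinement.

\textit{Quantitative questions.} Hern\'andez and Hetzel~\cite{hh} showed that no growth rate can be guaranteed for $B$ and $C$, and found finite sumsets with summands of logarithmic size. Theorem~\ref{ack} instead compares the size of a solution with its minimum. For the Folkman--Sanders theorem, a requirement of this kind still allows primitive recursive bounds, by Mohsenipour and Shelah~\cite{ms}.

\textit{Hindman's theorem and sumsets.} Hindman's theorem implies $\ACA$~\cite{bhs}, even for sums of at most two elements~\cite{cklz}. Its restriction to sums of exactly two elements and two colors has a computable instance with no $\Sigma^0_2$ solution~\cite{csima}. That restriction follows from $\BB_{1/4}$, applied to the even numbers of a suitable color, so $\BB_{1/4}$ is not provable in $\WKL$. We know of no earlier conservation theorem for $\BC$ or $\BB$.

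\subsection{Preliminary reductions}

A \emph{clique} for $A$ is a set $B$ with $B\oplus B\subseteq A$.

\begin{lemma}[$\RCA$]\label{even}
If $A$ is $\delta$-dense, then $2A=\{2x:x\in A\}$ is $\delta/2$-dense. If $B'$ is a clique for $2A$, then its elements have a common parity $t$, and $B=(B'-t)/2$ satisfies $B\oplus B+t\subseteq A$.
\end{lemma}
\begin{proof}
Immediate, since every element of $B'\oplus B'$ is even.
\end{proof}

Both lower bounds use one construction. Fix $n\geq1$ and $Q=8^n$. Suppose that numbers $q_i(s)<s$ are given for $i<n$ and $s\geq2$. Let $A_s$ be the set of all $x\in[Q^s,Q^{s+1}/2)$ whose base~8 digit in position $nq_i(s)+i$ equals $2$ for each $i<n$. Let $A=\bigcup_{s\geq2}A_s$.

\begin{lemma}[$\RCA$]\label{digits}\
\begin{enumerate}
\item[(1)] $|A\cap[1,x]|\geq x/Q^3$ for all $x\geq Q^3$.
\item[(2)] Let $x\in A_s$, $y\in A_{s'}$ and $z\in A_{s''}$, where $q_i(s)=q_i(s')=q_i(s'')=q$ for some $i<n$. If $x+y-z\geq0$, then $x+y-z>Q^q$.
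\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $n$ positions are distinct and below $ns$, so $A_s$ fills a proportion $1/Q$ of its interval. If $Q^s\leq x<Q^{s+1}$ with $s\geq3$, then $|A_{s-1}|\geq Q^{s-1}/4\geq x/Q^3$.

(2) Let $M=8^{nq+i+1}$. Modulo $M$, the numbers $x,y,z$ lie in $[M/4,3M/8)$. Hence $x+y-z$ lies in $(M/8,M/2)$ modulo $M$, and $M/8\geq Q^q$.
\end{proof}

\begin{proposition}\label{reversal}
$\RCA\vdash\BC\to\ISig_2$.
\end{proposition}
\begin{proof}
Let $\psi(i)$ be $\exists x\forall y\,\varphi(i,x,y)$ with $\varphi$ bounded, and fix $n$. Let $q_i(s)$ be the least $x<s-1$ such that $\forall y<s\,\varphi(i,x,y)$, and let $q_i(s)=s-1$ if there is none. Each $q_i$ is non-decreasing. By $\ISig_1$, it is bounded iff it is eventually constant, which happens iff $\psi(i)$ holds.

The corresponding set $A$ has positive lower density, so it contains $B+C$ with $B$ and $C$ infinite. Fix $b_0\in B$ and $c_0\in C$. Suppose that $q_i$ is eventually equal to $q$. For large $b\in B$ and $c\in C$, Lemma~\ref{digits}(2) gives
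$$b_0+c_0=(b_0+c)+(b+c_0)-(b+c)>Q^q>q.$$
Thus for $i<n$, $\psi(i)$ is equivalent to the $\Pi^0_1$ formula $\forall s\ q_i(s)\leq b_0+c_0$. Induction for $\psi$ below $n$ follows from $\Pi^0_1$-induction, and $n$ was arbitrary.
\end{proof}

\section{Largeness below $\omega^{\omega^\omega}$}\label{sec:large}

We use a variant of the largeness of Ketonen and Solovay~\cite{ks}, together with the apartness relation of Le Hou\'erou, Levy Patey and Yokoyama~\cite{lpy}. Fix a $\Delta^0_0$ formula $\theta(x,y,z)$, possibly with parameters. Finite sets $X<Y$ are \emph{apart} if
$$\forall x<\max X\ \exists y<\min Y\ \forall z<\max Y\ \theta(x,y,z).$$
Apartness passes to non-empty subsets. Below, $\sigma$ and $\tau$ are finite words over $\NN$, and $\lt{k}$ is the word with the single letter $k$.

\begin{definition}
Let $a\geq2$. A finite set $X$ is
\begin{itemize}
\item \emph{$(\lt{},a)$-large} if it has an element above $a$;
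\item \emph{$(\sigma\lt0,a)$-large} if it has pairwise apart subsets $X_1<\dots<X_a$ above $a$, called \emph{blocks}, such that each $X_i$ is $(\sigma,a_i)$-large, where $a_1=a$ and $a_{i+1}=\max X_i$;
\item \emph{$(\sigma\lt{k+1},a)$-large} if it is $(\sigma\lt k^a,a)$-large.
\end{itemize}
\end{definition}

This is a recursion on $|X|$ and then on the last letter, and it defines a primitive recursive relation. Largeness is closed under supersets and depends only on the elements above $a$. The word $\lt0^n$ plays the role of $\omega^n$, and $\lt m$ that of $\omega^{\omega^m}$.

\begin{lemma}[$\RCA$]\label{basic}\
\begin{enumerate}
\item[(1)] Every $(\sigma\tau,a)$-large set is $(\sigma,a)$-large. Every $(\sigma\lt{k+1},a)$-large set is $(\sigma\lt k\lt k,a)$-large and $(\sigma\lt k\lt0,a)$-large.
\item[(2)] If $2\leq b\leq a$, every $(\sigma,a)$-large set is $(\sigma,b)$-large.
\item[(3)] Every $(\sigma\lt0,a)$-large set $X$ is $(\sigma,a')$-large for some $a'\in X$ with $a'>a$.
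\item[(4)] If $X$ is $(\sigma\tau,a)$-large, there are $z_1<\dots<z_p$ in $X$ above $z_0=a$ such that each $X\cap(z_{i-1},z_i]$ is $(\sigma,z_{i-1})$-large and $\{z_1,\dots,z_p\}$ is $(\tau,a)$-large.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A last letter $k$ can be deleted, by induction on $k$. For $k=0$ use the first block, and for $k+1$ delete $a$ copies of $k$. Deleting fewer copies turns $\lt{k+1}$ into $\lt k\lt k$ or $\lt k$. Repeating this lowers a last letter to $0$.

(2) Argue by induction on $|X|$ and the last letter. For the letter $0$, keep the first $b$ blocks and apply the induction hypothesis to the first one. For $k+1$, use (1) to replace $\lt k^a$ by $\lt k^b$, then apply the induction hypothesis.

(3) Take $a'=\max X_1$ and use $X_2$.

(4) Argue by induction on $|X|$ and the last letter of $\tau$. If $\tau$ is empty, take $z_1=\max X$. A positive last letter is simply unfolded. If it is $0$, apply the induction hypothesis in each block and concatenate the resulting sequences, using (2) at the junctions.
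\end{proof}

\begin{lemma}\label{exist}
For each standard $m$, the theory $\RCA+\BSig_2+\forall x\exists y\forall z\,\theta$ proves that for every $a\geq2$ there is a $(\lt0^m,a)$-large set. With $\ISig_2$ added, it proves the same for $\lt m$.
\end{lemma}
\begin{proof}
Let $L(\sigma)$ be the $\Pi^0_2$ formula saying that $(\sigma,a)$-large sets exist for all $a\geq2$. Assume $L(\sigma)$. Given some blocks with maximum $b$, $\BSig_2$ provides $d\geq b$ such that $\forall x<b\,\exists y<d\,\forall z\,\theta$. Any $(\sigma,d)$-large set above $d$ can serve as the next block. So $\Sigma^0_1$-induction on the number of blocks gives $L(\sigma\lt0)$. This proves the first claim.

Now suppose that $\forall\sigma\,(L(\sigma)\to L(\sigma\lt k))$. If $L(\sigma)$ holds, then $\Pi^0_2$-induction gives $L(\sigma\lt k^n)$ for all $n$, hence $L(\sigma\lt{k+1})$. The second claim follows by external induction on $k$.
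\end{proof}

\section{Colorings of sum graphs}\label{sec:graphs}

In this section and the next, $A$ is a set of even numbers. All constants are primitive recursive in the parameters on which they are said to depend. The arguments involve only finite sums of rationals, once square roots are replaced by rational upper bounds, and they are carried out in $\RCA$. We use the finite Ramsey theorem and the following theorem, whose standard finite proofs formalize in $\RCA$ and give primitive recursive bounds.

\begin{theorem}[Roth~\cite{roth}, Varnavides~\cite{varnavides}]\label{roth}
For every $\beta>0$ there is $c(\beta)>0$ such that, if $Z\subseteq[0,S)$ and $|Z|\geq\beta S$, then at least $c(\beta)S^2$ pairs $(s,t)\in Z^2$ satisfy $(s+t)/2\in Z$.
\end{theorem}

\subsection{Flat chains}

A \emph{measure} is a finitely supported probability measure on $\NN$ with rational values. It is \emph{$L$-smooth} if it is a convex combination of uniform measures on intervals of length at least $L$. In that case, translating a function with values in $[0,1]$ by $h$ changes its expectation by at most $h/L$. Put
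$$D_S(x)=|A\cap[x,x+2S)|/S.$$
This lies in $[0,1]$ because $A$ consists of even numbers.

\begin{definition}
A \emph{chain over $q$} is a sequence of measures $\mu_1,\dots,\mu_N$ with integers $q\leq a_1<\dots<a_{N+1}$, such that $\mu_j$ is $a_j^3$-smooth, $\supp\mu_j\subseteq(a_j,a_{j+1}]$ and $\mu_j(A)\geq\delta$. It is \emph{$\gamma$-flat} if for some $S\geq1$, every $\mu_j$ is $S/\gamma$-smooth and
$$\EE_{v\sim\mu_j}|D_S(u+v)-D_S(v)|\leq\gamma\qquad\text{whenever } i<j\text{ and }u\in\supp\mu_i.$$
\end{definition}

A subsequence of a chain is a chain. The next lemma is the usual energy proof of the mean ergodic theorem, combined with Ramsey's theorem.

\begin{lemma}\label{flat}
For all $N$ and $\gamma\in(0,1)$ there is $q$ such that every chain over $q$ of length at least $q$ has a $\gamma$-flat subchain of length $N$.
\end{lemma}
\begin{proof}
Let $\beta=\gamma^2/32$ and $T_i=(\max\supp\mu_i)^2$, so that $a_i^6\leq T_i\leq a_{i+1}^2$. Color each pair $i<j$ by $\lfloor\EE_{\mu_j}D_{T_i}^2/\beta\rfloor$. Choose $q\geq192/\gamma^2$ large enough to ensure a homogeneous set of size $N+1$. Discard its least element $h$ and put $S=T_h$. The remaining measures are $qS$-smooth.

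Fix remaining indices $i<j$ and let $T=T_i$. Then $S/T\leq1/q$, and translations by at most $2T$ change $\mu_j$-expectations by at most $2/q$. Define
$$F(x)=\EE_{s<2T}D_S(x+s)=\EE_{s<2S}D_T(x+s).$$
We have $|F-D_T|\leq2/q$ everywhere. With $v\sim\mu_j$, homogeneity gives
$$\EE_{s<2T}\EE_v\,(D_S(v+s)-F(v))^2=\EE_{s<2T}\EE_vD_S(v+s)^2-\EE_vF(v)^2\leq\beta+6/q.$$
The right-hand side is at most $\gamma^2/16$. So for some $s<2T$, the function $G(v)=|D_S(v+s)-F(v)|$ has expectation at most $\gamma/4$. For $u\in\supp\mu_i$,
\begin{align*}
\EE_v|D_S(u+v)-D_S(v)|&\leq\EE_v\big(G(u+v)+|F(u+v)-F(v)|+G(v)\big)+2/q\\
&\leq\gamma/2+4/q\leq\gamma.\qedhere
\end{align*}
\end{proof}

\subsection{Classes with few edges}

We need the pinning lemma of Montanari~\cite{montanari} and of Raghavendra and Tan~\cite{rt}. We include its proof.

\begin{lemma}\label{pin}
Let $\mu$ be a measure and $\Qc_0$ a partition of its support. Let $f^\kappa_s$, for $s<S$ and $\kappa<\ell$, be $\{0,1\}$-valued functions on the support with $\sum_\kappa f^\kappa_s\leq1$. For every $\lambda>0$ there is a refinement $\Qc$ of $\Qc_0$ with at most $|\Qc_0|(\ell+1)^{1/\lambda^2}$ cells such that
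$$\EE_{s,s'<S}\,\EE_\mu|\Cov(f^\kappa_s,f^\kappa_{s'}\mid\Qc)|\leq\lambda\qquad\text{for every }\kappa.$$
\end{lemma}
\begin{proof}
The quantity $V(\Qc)=\sum_\kappa\EE_s\EE_\mu\Var(f^\kappa_s\mid\Qc)$ lies in $[0,1]$. If the conclusion fails for $\kappa$, then $\EE_s\EE_\mu\Cov(f^\kappa_s,f^\kappa_{s'}\mid\Qc)^2>\lambda^2$ for some $s'$. Refine $\Qc$ to $\Qc'$ by the values $(f^\iota_{s'})_{\iota<\ell}$, which splits each cell into at most $\ell+1$ parts. By Cauchy--Schwarz,
$$\Cov(f^\kappa_s,f^\kappa_{s'}\mid\Qc)^2\leq\Var\big(\EE(f^\kappa_s\mid\Qc')\mid\Qc\big).$$
The law of total variance now gives $V(\Qc')<V(\Qc)-\lambda^2$. So the process stops within $1/\lambda^2$ steps.
\end{proof}

Call $u$ and $v$ \emph{adjacent} if $u+v\in A$. The following proposition says that boundedly many classes with few internal edges cannot cover a flat chain. As in~\cite{kmrr}, three-term progressions are what makes two similar points adjacent.

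\begin{proposition}\label{sparse}
For all $\ell$ and $\varepsilon>0$ there is $\gamma>0$ with the following property. Let $\mu$ be the average of the measures in a $\gamma$-flat chain of length at least $1/\gamma$. Let $E_0,\dots,E_{\ell-1}$ be disjoint sets such that
$$\textstyle\sum_\kappa(\mu\times\mu)\{(u,v)\in E_\kappa^2:u+v\in A\}\leq\gamma.$$
Then $\mu(\bigcup_\kappa E_\kappa)\leq1-2\delta+\varepsilon$.
\end{proposition}
\begin{proof}
Put $\beta=\varepsilon/(2\ell+3)$ and $\zeta=\beta^2c(\beta)$. Choose $\lambda$, then $K$, then $\gamma$, so that
\begin{gather*}
2\ell\sqrt{2\lambda}\leq\beta\zeta/2,\qquad K\geq2(1/\beta+1)(\ell+1)^{1/\lambda^2},\\
\sqrt{3K\gamma}\leq\beta\zeta/2,\qquad\sqrt{2K\gamma}+5\gamma\leq\beta.
\end{gather*}
Let $S$ witness flatness and write $D=D_S$.

\smallskip\noindent\textbf{A coupling.}
For $s<S$, let $w^\kappa_u(s)=1$ if $u+s\in E_\kappa$, and $0$ otherwise. Partition $\supp\mu$ by the parity of $u$ and the value $\lfloor D(u)/\beta\rfloor$. Apply Lemma~\ref{pin} to the functions $u\mapsto w^\kappa_u(s)$ to obtain a refinement $\Qc$ with at most $K$ cells.

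Choose a cell according to $\mu$, and then choose $u$ and $v$ independently from $\mu$ conditioned on that cell. Let $\pi$ be the law of $(u,v)$. Both marginals of $\pi$ are $\mu$. Its density with respect to $\mu\times\mu$ has second moment $|\Qc|$. Hence, for every $H$ with values in $[0,1]$,
\begin{equation}\label{transfer}
\EE_\pi H\leq\sqrt{K\,\EE_{\mu\times\mu}H}.
\end{equation}
Let $m^\kappa(s)$ be the conditional expectation of $w^\kappa_u(s)$ on the chosen cell.

\smallskip\noindent\textbf{The sum $u+v$ sees many elements of $A$.}
Under $\mu\times\mu$, the two points come from the same member of the chain with probability at most $\gamma$. Flatness therefore gives $\EE_{\mu\times\mu}|D(u+v)-D(\max(u,v))|\leq2\gamma$. Under $\pi$ we have $|D(u)-D(v)|\leq\beta$, and smoothness gives $\EE_\mu D\geq2\delta-4\gamma$. By \eqref{transfer},
\begin{equation}\label{density}
\EE_\pi D(u+v)\geq2\delta-4\gamma-\beta-\sqrt{2K\gamma}.
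\end{equation}

\smallskip\noindent\textbf{Counting edges.}
For functions $f,f'$ on $[0,S)$, put
$$\Lambda_{u,v}(f,f')=\EE_{s,t<S}\,1_A(u+v+s+t)f(s)f'(t).$$
The sum $\sum_\kappa\Lambda_{u,v}(w^\kappa_u,w^\kappa_v)$ lies in $[0,1]$. By the hypothesis and smoothness, its $\mu\times\mu$-expectation is at most $3\gamma$. Its $\pi$-expectation is thus at most $\sqrt{3K\gamma}$.

We next replace $w^\kappa_u$ and $w^\kappa_v$ by $m^\kappa$. Fix a cell. Let $f=w^\kappa_u-m^\kappa$, and let $f'$ be $w^\kappa_v$ or $m^\kappa$. Then $f'$ is independent of $u$ and has values in $[0,1]$. Grouping terms by the value of $s+t$ and applying Cauchy--Schwarz gives
$$\Lambda_{u,v}(f,f')^2\leq\frac{2}{S^3}\sum_{s+t=s'+t'}f(s)f(s')f'(t)f'(t').$$
The conditional expectation of the right-hand side is at most
$$2\,\EE_{s,s'}|\Cov(w^\kappa_u(s),w^\kappa_u(s')\mid\Qc)|.$$
Averaging over cells yields $\EE_\pi|\Lambda_{u,v}(f,f')|\leq\sqrt{2\lambda}$. The same bound holds with $u$ and $v$ exchanged. Consequently,
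$$\textstyle\EE_\pi\sum_\kappa\Lambda_{u,v}(m^\kappa,m^\kappa)\leq\sqrt{3K\gamma}+2\ell\sqrt{2\lambda}\leq\beta\zeta.$$
So, outside an event of $\pi$-probability at most $\beta$, we have $\Lambda_{u,v}(m^\kappa,m^\kappa)<\zeta$ for all $\kappa$.

\smallskip\noindent\textbf{Passing to the diagonal.}
Take $(u,v)$ outside that event, and let
$$Z_\kappa=\{s<S: m^\kappa(s)\geq\beta\text{ and }u+v+2s\in A\}.$$
If $s$, $t$ and $(s+t)/2$ belong to $Z_\kappa$, then the pair $(s,t)$ contributes at least $\beta^2/S^2$ to $\Lambda_{u,v}(m^\kappa,m^\kappa)$. Theorem~\ref{roth} forces $|Z_\kappa|<\beta S$. Hence $\EE_s\,m^\kappa(s)1_A(u+v+2s)\leq2\beta$.

Since $u+v$ is even, $\EE_s1_A(u+v+2s)=D(u+v)$. Since also $\sum_\kappa m^\kappa\leq1$, we obtain
$$\textstyle\EE_s\sum_\kappa m^\kappa(s)\leq1-D(u+v)+2\ell\beta.$$
By smoothness, the $\pi$-expectation of the left-hand side is at least $\mu(\bigcup_\kappa E_\kappa)-\gamma$. Adding $\beta$ for the exceptional event and using \eqref{density}, we conclude that $\mu(\bigcup_\kappa E_\kappa)\leq1-2\delta+(2\ell+3)\beta$.
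\end{proof}

\subsection{Domination}

Given a coloring, a point $r$ \emph{dominates} $u$ if $r$ and $u$ are adjacent and have the same color.

\begin{lemma}\label{dom}
There are constants $\rho=\rho(\ell,\delta)$ and $q=q(\ell,\delta,N)\geq N$ with the following property. Given a chain over $q$ of length at least $q$ and an $\ell$-coloring of its supports, there are a subchain of length $N$ and a set $R$ of at most $\rho$ points such that:
\begin{itemize}
\item the points of $R$ lie in supports of members that come after the whole subchain;
\item each member of the subchain gives measure at least $3\delta/2$ to the set of points dominated by an element of $R$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\gamma$ from Proposition~\ref{sparse} with $\varepsilon=\delta/4$, and let $\rho=\lceil2/\gamma\rceil$. By Lemma~\ref{flat}, we may pass to a $\gamma$-flat subchain of any prescribed length $N'\geq1/\gamma$. Let $\mu$ be its average.

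Call $u$ \emph{covered} if it is dominated by some $r\in R$ with $r\geq u$. Starting from $R=\emptyset$, add points of $\supp\mu$ to $R$ for as long as one of them increases the measure of the covered set by at least $\gamma/2$. At the end $|R|\leq\rho$. Let $E_\kappa$ be the set of uncovered points of color $\kappa$. For each $v\in E_\kappa$, the points $u\leq v$ of $E_\kappa$ adjacent to $v$ have measure less than $\gamma/2$. So Proposition~\ref{sparse} applies, and the covered set has measure at least $7\delta/4$.

It follows that at least $\delta N'/4$ members give the covered set measure at least $3\delta/2$. Remove the members whose support meets $R$. They cut the others into at most $\rho+1$ runs. For $N'$ large enough, one run contains $N$ of the members just found. Keep these, and keep the points of $R$ that come after this run.
\end{proof}

\section{Large cliques}\label{sec:cliques}

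Fix an increasing primitive recursive function $g$ with $g(b)\geq2b^3$. It must also satisfy a lower bound stated in the proof of Proposition~\ref{node}. That bound depends only on the constants of Lemma~\ref{dom}.

A finite set $X$ is \emph{rich} for $A$ and $\delta$ if, for any two consecutive elements $x^-<x$ of $X$, there is an interval $J_x\subseteq(x^-,x]$ with $|J_x|\geq g(x^-)$ and $|A\cap J_x|\geq\delta|J_x|$. Note that then $x>g(x^-)$. Having fixed these intervals, define the \emph{trace} of a set $B$ to be $\{x: B\cap J_x\neq\emptyset\}$. This section proves the following theorem.

\begin{theorem}[$\RCA$]\label{finite}
Let $X$ be rich for $A$ and $\delta$, and let $a=\min X\geq2$.
\begin{enumerate}
\item[(1)] Let $m$ be standard. If $a\geq2^m/\delta$ and $X$ is $(\lt{2m+1},a)$-large, then some clique has $(\lt m,a)$-large trace.
\item[(2)] If $n\geq1$, $a\geq n/\delta$ and $X$ is $(\lt0^{2n},a)$-large, then some clique has $(\lt0^{\lceil\delta n\rceil},a)$-large trace.
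\end{enumerate}
\end{theorem}

We build cliques one level of blocks at a time, and treat the blocks of a level from last to first. Le Hou\'erou and Patey~\cite{lp} use this order, with one recorded outcome per level, for their block-homogeneous sets. In our setting a given class of points may fail to gain a level. We show that on average a proportion $\delta$ of the levels is gained.

\begin{definition}
A \emph{scoring} is a finite set $P$ of pairs $(\tau,x)$, containing $(\lt{},0)$, where $\tau$ is a word and the \emph{score} $x$ is a rational in $[0,1]$. Let $\val_{P,b}(U)$ be the largest $x$ such that, for some $(\tau,x)\in P$, the set $U$ contains a clique with $(\tau,b)$-large trace. Set it to $0$ if there is no such $x$. Put
$$P[m,w]=P\cup\{(\tau\lt m,x+w):(\tau,x)\in P\}.$$

For $a\in X$, a word $\sigma$ \emph{guarantees $(P,r)$ from $a$} if the following holds for every $b\in X$ with $b\geq a$ and every $(\sigma,b)$-large $Y\subseteq X$. There is a convex combination $\mu$ of the uniform measures on the intervals $J_y$, for $y\in Y$ above $b$, such that every partition of $\supp\mu$ into at most $4^b$ classes $U$ satisfies
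$$\textstyle\sum_U\mu(U)\val_{P,b}(U)\geq r.$$
\end{definition}

\begin{proposition}\label{node}
Suppose that $\sigma$ guarantees $(P,r)$ from $a$, that $|P|\leq a$, that all scores in $P$ are at most $1-w$, and that $w\delta\geq1/a$. Then $\sigma\lt0\lt0$ guarantees $(P[0,w],r+w\delta)$ from $a$.
\end{proposition}
\begin{proof}
Let $b\geq a$ be in $X$, and let $Y\subseteq X$ be $(\sigma\lt0\lt0,b)$-large. By Lemma~\ref{basic}(3), $Y$ is $(\sigma\lt0,a_1)$-large for some $a_1\in Y$ with $a_1>g(b)$. Let $Y_1<\dots<Y_N$ be its blocks, where $N=a_1$, and put $a_{j+1}=\max Y_j$. The hypothesis provides a measure $\mu_j$ for each pair $(a_j,Y_j)$. These measures form a chain over $g(b)$. We show that their average $\mu$ is as required.

Let $\chi$ color $\supp\mu$ with at most $4^b$ colors. Write $V(u)$ for the value of $\val_{P[0,w],b}$ on the color class of $u$.

\smallskip\noindent\textbf{Constants.}
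Let $n=4b^2/\delta$. For $l=1,\dots,n$, define
$$\ell_l=4^b\,b\,2^{\rho_1+\dots+\rho_{l-1}},\qquad\rho_l=\rho(\ell_l,\delta).$$
Put $N_{n+1}=1$ and $N_l=q(\ell_l,\delta,N_{l+1})$. We require $g(b)$ to exceed both $4bN_1$ and $2b+1+\sum_l\rho_l$, for every $\delta\geq1/b$.

\smallskip\noindent\textbf{Claim.} \emph{Among any $N_1$ members of the chain there is one, say $\mu_j$, with $\EE_{\mu_j}V\geq r+5w\delta/4$.}

\smallskip
The claim implies that fewer than $N_1$ members violate this inequality. Since $0\leq V\leq1$, we then get $\EE_\mu V\geq r+5w\delta/4-N_1/N\geq r+w\delta$, as required.

\smallskip\noindent\textbf{Construction.}
Start with the given $N_1$ members and perform $n$ steps. At the start of step $l$ we have a subchain of length $N_l$ and finite sets $R_1,\dots,R_{l-1}$. Let $R_{<l}$ be their union.

For a point $u$ in the support of a current member $\mu_j$, let $W_l(u)$ be the set of all $u'\in\supp\mu_j$ such that $\chi(u')=\chi(u)$, and $u'$ and $u$ have the same neighbors in $[0,a_j]\cup R_{<l}$. These sets partition $\supp\mu_j$. \emph{Label} each of them with a pair $(\tau,x)\in P$ that attains its value $\val_{P,a_j}$.

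Color $u$ by three data: $\chi(u)$, its neighbors in $R_{<l}$, and the label of $W_l(u)$. This uses at most $\ell_l$ colors. Lemma~\ref{dom} gives a subchain of length $N_{l+1}$ and a set $R_l$ of at most $\rho_l$ points from later members.

\smallskip\noindent\textbf{Verification.}
Let $\mu_j$ be the member that remains at the end. The sets $W_n(u)$ partition its support into at most $4^b2^{a_j+1}2^{\sum_l\rho_l}\leq4^{a_j}$ classes. Thus $V_0(u)=\val_{P,a_j}(W_n(u))$ satisfies $\EE_{\mu_j}V_0\geq r$. By Lemma~\ref{basic}(2), $V\geq V_0$.

Let $d(u)$ be the number of steps $l$ at which $u$ is dominated by a point of $R_l$. We have $d\leq n$ and $\EE_{\mu_j}d\geq3\delta n/2$. Hence the set where $d(u)\geq b^2$ has measure at least $3\delta/2-b^2/n=5\delta/4$. It suffices to prove that $V(u)\geq V_0(u)+w$ on this set.

Fix such a point $u$. Since $|P|\leq b$, there are steps $l_1<\dots<l_b$ at which $u$ is dominated and $W_{l_p}(u)$ has one and the same label $(\tau,x)$. As $W_n(u)\subseteq W_{l_p}(u)$, we have $x\geq V_0(u)$. Let $r_p\in R_{l_p}$ dominate $u$ at step $l_p$, and put $W^p=W_{l_p}(r_p)$. Each $W^p$ lies in the $\chi$-class of $u$ and has label $(\tau,x)$.

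Let $p<p'$. Then $W^{p'}$ belongs to a strictly earlier member than $W^p$. For $v\in W^p$ and $v'\in W^{p'}$,
$$v+v'\in A\iff r_p+v'\in A\iff r_p+r_{p'}\in A\iff r_p+u\in A.$$
The first equivalence holds because $v$ and $r_p$ have the same neighbors in all earlier members. The other two hold because $v'$, $r_{p'}$ and $u$ have the same neighbors in $R_{<l_{p'}}$, which contains $r_p$. The last statement is true, since $r_p$ dominates $u$.

Choose in each $W^p$ a clique witnessing its label. We have just shown that the union of these $b$ cliques is a clique. Their traces lie in distinct blocks, so they are pairwise apart. By Lemma~\ref{basic}(2), the union has $(\tau\lt0,b)$-large trace. Therefore $V(u)\geq x+w$, which proves the claim.
\end{proof}

\begin{proposition}\label{tiers}
Let $m$ be standard. Suppose that $\sigma$ guarantees $(P,r)$ from $a$, that $|P|\leq a$, that all scores in $P$ are at most $1-w$, and that $w\delta2^{-m}\geq1/a$. Then $\sigma\lt{2m+1}$ guarantees $(P[m,w],r+w\delta2^{-m})$ from $a$.
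\end{proposition}
\begin{proof}
We use external induction on $m$. The case $m=0$ follows from Proposition~\ref{node} and Lemma~\ref{basic}(1). Assume the case $m$ and the hypotheses for $m+1$. Let $b\geq a$ be in $X$, let $Y\subseteq X$ be $(\sigma\lt{2m+3},b)$-large, and put $n=b^2$. By Lemma~\ref{basic}(1) and (3), $Y$ is $(\sigma\lt{2m+2},b')$-large for some $b'\in Y$ with $b'>g(b)\geq2b^3$. In particular it is $(\sigma\lt{2m+1}^n,b')$-large.

For $i\leq n$, let
$$P_i=\{(\tau\lt m^j,\ x+jw/n):(\tau,x)\in P,\ j\leq i\}.$$
Then $P_{i+1}=P_i[m,w/n]$, $|P_i|\leq b'$ and $(w/n)\delta2^{-m}\geq1/b'$. Applying the case $m$ successively $n$ times shows that $\sigma\lt{2m+1}^n$ guarantees $(P_n,r+w\delta2^{-m})$ from $b'$. This iteration uses $\Sigma^0_1$-induction on $i$. Let $\mu$ be the resulting measure for $(b',Y)$.

Consider a $(\tau\lt m^j,b')$-large trace. If $j\geq b$, it is $(\tau\lt{m+1},b)$-large. If $j<b$, it is $(\tau,b)$-large and $jw/n<w/b$. Thus
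$$\val_{P[m+1,w],b}\geq\val_{P_n,b'}-w/b.$$
Since $w/b\leq w\delta2^{-m-1}$, the measure $\mu$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
The empty word guarantees $(\{(\lt{},0)\},0)$ from $a$. For (1), apply Proposition~\ref{tiers} with $w=1$. The partition with one class shows that $\supp\mu$ has positive value, so it contains a clique with $(\lt m,a)$-large trace. For (2), apply Proposition~\ref{node} $n$ times with $w=1/n$. The resulting scoring consists of the pairs $(\lt0^j,j/n)$ for $j\leq n$, and $\supp\mu$ has value at least $\delta$.
\end{proof}

\section{Conservation theorems}\label{sec:cons}

We use the indicator method of Kirby and Paris~\cite{kp}, in the form developed in \cite{py,lpy}. Let $M\models\mathsf{I}\Sigma_1$. A proper cut $I$ of $M$ is \emph{semi-regular} if $E\cap I$ is bounded in $I$ for every $M$-finite set $E$ with $|E|\in I$. Let $\mathrm{Cod}(M/I)$ consist of the intersections of $M$-finite sets with $I$.

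\begin{proposition}[{\cite{kp}; see \cite[Lemma IX.3.11]{simpson}}]\label{semireg}
If $I$ is semi-regular, then $(I,\mathrm{Cod}(M/I))\models\WKL$.
\end{proposition}

\begin{proof}[Proof of Main Theorem~\ref{main}]
Item (1) is Proposition~\ref{reversal}. We prove (2) and (3) together. For (2), let $T=\RCA+\ISig_2$ and $\sigma_m=\lt m$. For (3), let $T=\RCA+\BSig_2$ and $\sigma_m=\lt0^m$. By Lemma~\ref{even}, it suffices to provide infinite cliques for $\delta$-dense sets of even numbers. In (2), $\delta$ ranges over the model. In (3) it is a fixed standard value, half of the given one.

Suppose that $T$ does not prove some $\forall\Pi^0_4$ sentence. Then some model of $T$ satisfies $\forall x\exists y\forall z\,\theta$, where $\theta$ is bounded and its parameters witness the failure of that sentence. Define largeness using this $\theta$.

A \emph{condition} is a pair $(a,X)$ such that $a$ is nonstandard, $a<\min X$, and $X$ is $(\sigma_m,a)$-large for every standard $m$. By overspill, $X$ is then $(\sigma_d,a)$-large for some nonstandard $d$. A condition $(b,Y)$ \emph{extends} $(a,X)$ if $b\geq a$ and $Y\subseteq X$. By Lemma~\ref{exist} and compactness, we may assume that the model is countable and has a condition whose first coordinate exceeds the number parameters of $\theta$. Let $M$ be its first-order part. We use two kinds of extension.

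\smallskip\noindent\textbf{Splitting.}
Let $(a,X)$ be a condition and $E$ an $M$-finite set with $|E|<a-1$. For some nonstandard $d$, the set $X$ is $(\sigma_d\lt0,a)$-large. Let $X_1<\dots<X_a$ be its blocks. There is $i\geq2$ such that $E$ misses $(b,\max X_i]$, where $b=\max X_{i-1}$. Then $(b,X_i)$ is an extension with $b\in X$. By apartness,
\begin{equation}\label{apart}
\forall x<b\ \exists y<\min X_i\ \forall z<\max X_i\ \theta(x,y,z).
\end{equation}

\smallskip\noindent\textbf{Solving an instance.}
Let $A$ be an $M$-finite set of even numbers, and suppose that $a\geq\delta^{-2}$. We claim that $(a,X)$ has an extension $(b,Y)$ with one of the following properties.
\begin{enumerate}
\item[(i)] No interval $J\subseteq(b,\max Y]$ satisfies both $|J|\geq g(b)$ and $|A\cap J|\geq\delta|J|$.
\item[(ii)] Some clique for $A$ meets $(y,y']$ for all $y<y'$ in $Y$.
\end{enumerate}
By overspill, it suffices to find such a pair with $Y$ merely $(\sigma_m,b)$-large, for each standard $m\geq1$. Let $\tau=\lt{2m+1}$ in case (2) and $\tau=\lt0^{2m/\delta}$ in case (3). The set $X$ is $(\tau\tau,a)$-large. Take $a=z_0<\dots<z_p$ as in Lemma~\ref{basic}(4).

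If some pair $(z_{i-1},X\cap(z_{i-1},z_i])$ satisfies (i), we are done. Otherwise $\{z_0,\dots,z_p\}$ is rich and $(\tau,a)$-large. As $a$ is nonstandard and at least $\delta^{-2}$, Theorem~\ref{finite} applies. It gives a clique whose trace $Y$ is $(\sigma_m,a)$-large, and $(a,Y)$ satisfies (ii).

\smallskip\noindent\textbf{The cut.}
Build a sequence of conditions $(a_s,X_s)$, for standard $s$, each extending the previous one. Consider every set $E$ and every pair $(A,\delta)$ infinitely often, and perform the corresponding extension whenever its size requirement is met. Let $I$ be the cut determined by the $a_s$. The splitting steps ensure that $I$ is semi-regular and that each $X_s\cap I$ is cofinal in $I$. Also $I<\max X_s$ for every $s$.

So $(I,\mathrm{Cod}(M/I))\models\WKL$. This structure contains the number parameters of $\theta$ and the restrictions of its set parameters. It satisfies $\forall x\exists y\forall z\,\theta$ by \eqref{apart}.

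Finally, let $A\cap I$ be a coded set of even numbers that is $\delta$-dense in $I$. We may assume that $A$ itself consists of even numbers. At some stage (i) or (ii) was secured for $(A,\delta)$. Since $g(b)\in I<\max Y$, density rules out (i). The clique from (ii) is cofinal in $I$, so its restriction is an infinite coded clique. We have obtained a model of $\WKL+\BB$, or of $\WKL$ with the given instance of $\BB_\delta$, in which the sentence fails.
\end{proof}

\begin{corollary}
The theories $\RCA+\BC$, $\WKL+\BB$ and $\RCA+\ISig_2$ prove the same $\forall\Pi^0_4$ sentences. Neither $\BC$ nor $\BB$ is finitistically reducible. For each standard $\delta$, $\WKL+\BB_\delta$ is $\Pi^0_2$-conservative over $\PRA$.
\end{corollary}
\begin{proof}
The first assertion combines (1) and (2). The second holds because $\ISig_2$ proves that the Ackermann function is total. The third follows from (3), since $\RCA+\BSig_2$ is $\Pi^0_2$-conservative over $\PRA$; see \cite{hp,py}.
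\end{proof}

\subsection{The Paris--Harrington version}

\begin{proof}[Proof of Theorem~\ref{ack}]
\textbf{Upper bound.}
Take $\theta$ to be always true. Let $\delta=1/(4k)$ and $a=32k^2$. Put $H_0(x)=2g(x)$, and let $H_{j+1}(x)$ be the result of applying $H_j$ to $x$ exactly $x$ times. Let $N=H_{16k}(a)$, and let $X$ be the orbit of $a$ under $H_0$ up to $N$. By induction on the exponent, $X$ is $(\lt0^{16k},a)$-large.

Let $A\subseteq[1,N]$ be as in the definition of $E(k)$. For $x<N$ in $X$, the set $2A$ has at least $g(x)/k-1-x/2\geq2\delta g(x)$ elements in $(x,2g(x)]$. So $X$ is rich for $2A$ and $\delta$. Theorem~\ref{finite}(2), with $n=8k$, gives a clique $B'$ above $a$ whose trace is $(\lt0\lt0,a)$-large.

If $Y_1$ is the first block of the trace, each of the other $a-1$ blocks has at least $\max Y_1\geq\min B'$ elements. Hence $|B'|\geq(a-1)\min B'$, and Lemma~\ref{even} gives $E(k)\leq N$. Choose $c$ with $H_0(x)\leq F_c(x)$ for all $x\geq2$. Then $H_j(x)\leq F_{j+c}(x)$ for all $j$, which gives the bound.

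\smallskip\noindent\textbf{Lower bound.}
Call $[1,F_n(1))$ the interval of level $n$. Each interval $[x,F_{i+1}(x))$ of level $i+1$ splits into $x+1$ intervals of the form $[y,F_i(y))$, which have level $i$. For $2\leq s\leq F_n(1)$ and $i\leq n$, let $q_i(s)$ be the left endpoint of the interval of level $i$ containing $s-1$. So $q_0(s)=s-1$ and $q_n(s)=1$. Use $q_0,\dots,q_{n-1}$ to define $A$ as in Lemma~\ref{digits}, with $Q=8^n$, and restrict $A$ to $[1,F_n(1)]$. It satisfies the density hypothesis for $k=Q^4$.

Suppose that $B\oplus B+t\subseteq A$, and let $b_0=\min B\geq1$. Let $\lambda\geq2$ be least with $Q^\lambda\geq2b_0+t$. Then $Q^\lambda\leq Q^2b_0$. For $b>b_0$ in $B$, define $s(b)$ by $b_0+b+t\in A_{s(b)}$.

Let $b_0<b<b'$ be in $B$. The number $b+b'+t$ belongs to $A$ and lies between $b_0+b'+t$ and twice that number. So it belongs to $A_{s(b')}$. Moreover,
$$(b_0+b+t)+(b_0+b'+t)-(b+b'+t)=2b_0+t\leq Q^\lambda.$$
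By Lemma~\ref{digits}(2), there is no $i<n$ with $q_i(s(b))=q_i(s(b'))\geq\lambda$.

The elements $b$ with $q_0(s(b))<\lambda$ are smaller than $Q^{\lambda+1}\leq Q^3b_0$. To every other $b>b_0$, assign the pair $(i,q_i(s(b)))$, where $i$ is largest with $q_i(s(b))\geq\lambda$. This assignment is injective by the previous paragraph. Since $i<n$ and $q_{i+1}(s(b))<\lambda$, it takes at most $n\lambda^2\leq Q^\lambda$ values. Thus $|B|\leq Q^3b_0+Q^2b_0<Q^4b_0$, and $E(Q^4)>F_n(1)$.

The function $n\mapsto F_n(1)$ eventually dominates every primitive recursive function, which gives the last assertion.
\end{proof}

\subsection{An elementary proof of the sumset theorem}\label{sec:elementary}

A conservation theorem does not show that $\BB$ is true. However, $\BB$ follows directly from Lemma~\ref{flat} and Proposition~\ref{sparse}. In this subsection we work in ordinary mathematics.

\begin{theorem}[Kra, Moreira, Richter and Robertson~\cite{kmrr}]
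Every $\delta$-dense set $A$ of even numbers has an infinite clique.
\end{theorem}
\begin{proof}
Density gives an infinite chain $\mu_1,\mu_2,\dots$ of uniform measures on intervals. Let $\mathcal B$ be the countable Boolean algebra generated by the finite sets and the sets $A-r$. After passing to a subsequence, $\nu(U)=\lim_j\mu_j(U)$ exists for every $U\in\mathcal B$.

We claim that for every finite coloring with classes in $\mathcal B$, some finite set $R$ dominates a set of $\nu$-measure at least $\delta$. Take $\gamma$ from Proposition~\ref{sparse} with $\varepsilon=\delta/2$. Add points to $R$ for as long as one of them increases the dominated measure by at least $\gamma/4$. Let $E_\kappa$ be the undominated part of class $\kappa$, and let $E=\bigcup_\kappa E_\kappa$. Every $u\in E_\kappa$ satisfies $\nu(E_\kappa\cap(A-u))<\gamma/4$.

Choose a subchain along which $\mu_j(E)\geq\nu(E)-\delta/2$, and $\mu_j(E_\kappa\cap(A-u))<\gamma/4$ for all $u\in E_\kappa$ in earlier supports. By Lemma~\ref{flat}, it has a $\gamma$-flat subchain of length at least $2/\gamma$. Pairs from distinct members contribute at most $\gamma/4$ to the sum in Proposition~\ref{sparse}, and pairs from the same member at most $\gamma/2$. So that proposition applies and gives $\nu(E)\leq1-\delta$. This proves the claim.

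Let $\chi_0$ be constant. Given $\chi_l$, choose $R_l$ by the claim and let $G_l$ be the set it dominates. Obtain $\chi_{l+1}$ by refining $\chi_l$ with the sets $A-r$ and $\{r\}$, for $r\in R_l$. Then $G_l$ is a union of classes of $\chi_{l+1}$.

The function $\nu$ induces a Borel probability measure on the space of nested sequences $K_0\supseteq K_1\supseteq\cdots$, where $K_l$ is a class of $\chi_l$. Since $\nu(G_l)\geq\delta$, Fatou's lemma gives a sequence with $\nu(K_l)>0$ for all $l$ and $K_{l+1}\subseteq G_l$ for infinitely many $l$. For each such $l$, pick $r_l\in R_l\cap K_l$ with $K_{l+1}\subseteq A-r_l$. If $l<l'$ are two such indices, then $r_{l'}\in K_{l+1}$, so $r_l+r_{l'}\in A$. Also $r_{l'}\neq r_l$, because $\{r_l\}$ is a class of $\chi_{l+1}$ of measure zero. The points $r_l$ form an infinite clique.
\end{proof}

\section{Conclusion and open questions}\label{sec:open}

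Main Theorem~\ref{main} determines the arithmetic consequences of the sumset theorems up to the level $\Pi^0_4$. It does not decide, for instance, whether they imply $\BSig_3$.

\begin{question}
Is $\BB$ $\Pi^1_1$-conservative over $\RCA+\ISig_2$?
\end{question}

Our two statements have the same proof-theoretic strength, but this does not make them equivalent.

\begin{question}
Does $\BC$ imply $\BB$ over $\RCA$?
\end{question}

Finally, Theorem~\ref{ack} places $E(k)$ in the fast-growing hierarchy between a level of order $\log k$ and a level of order $k$.

\begin{question}
Which level is the correct one?
\end{question}

\begin{thebibliography}{99}
\bibitem{bhs} A.~Blass, J.~Hirst and S.~Simpson. Logical analysis of some theorems of combinatorics and topological dynamics. \emph{Contemp. Math.} 65 (1987), 125--156.
\bibitem{cklz} L.~Carlucci, L.~Ko{\l}odziejczyk, F.~Lepore and K.~Zdanowski. New bounds on the strength of some restrictions of Hindman's Theorem. \emph{Computability} 9 (2020).
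\bibitem{csima} B.~Csima, D.~Dzhafarov, D.~Hirschfeldt, C.~Jockusch, R.~Solomon and L.~Westrick. The reverse mathematics of Hindman's Theorem for sums of exactly two elements. \emph{Computability} 8 (2019).
\bibitem{dinasso} M.~Di Nasso, I.~Goldbring, R.~Jin, S.~Leth, M.~Lupini and K.~Mahlburg. On a sumset conjecture of Erd\H{o}s. \emph{Canad. J. Math.} 67 (2015).
\bibitem{erdos} P.~Erd\H{o}s. A survey of problems in combinatorial number theory. \emph{Ann. Discrete Math.} 6 (1980), 89--115.
\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.
\bibitem{hh} F.~Hern\'andez and L.~Hetzel. On growth rates of infinite and finite sumsets. arXiv:2606.07310.
\bibitem{host} B.~Host. A short proof of a conjecture of Erd\H{o}s proved by Moreira, Richter and Robertson. \emph{Discrete Analysis} (2019).
\bibitem{ks} J.~Ketonen and R.~Solovay. Rapidly growing Ramsey functions. \emph{Ann. of Math.} 113 (1981), 267--314.
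\bibitem{kp} L.~Kirby and J.~Paris. Initial segments of models of Peano's axioms. \emph{Lecture Notes in Math.} 619 (1977), 211--226.
\bibitem{kmrr} B.~Kra, J.~Moreira, F.~Richter and D.~Robertson. A proof of Erd\H{o}s's $B+B+t$ conjecture. \emph{Comm. Amer. Math. Soc.} 4 (2024). arXiv:2206.12377.
\bibitem{short} B.~Kra, J.~Moreira, F.~Richter and D.~Robertson. A short proof of Erd\H{o}s's $B+C$ conjecture. arXiv:2603.27258.
\bibitem{lpy} Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama. $\Pi^0_4$ conservation of Ramsey's theorem for pairs. arXiv:2404.18974.
\bibitem{lp} Q.~Le Hou\'erou and L.~Patey. $\Pi^0_4$ conservation of a Carlson--Simpson lemma for 1-variable words. Preprint, 2026.
\bibitem{ms} S.~Mohsenipour and S.~Shelah. On finitary Hindman numbers. \emph{Combinatorica} 39 (2019), 1185--1189.
\bibitem{montanari} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommunications} 19 (2008).
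\bibitem{mrr} J.~Moreira, F.~Richter and D.~Robertson. A proof of a sumset conjecture of Erd\H{o}s. \emph{Ann. of Math.} 189 (2019), 605--652.
\bibitem{nathanson} M.~Nathanson. Sumsets contained in sets of upper Banach density 1. arXiv:1708.01905.
\bibitem{py} L.~Patey and K.~Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. \emph{Adv. Math.} 330 (2018), 1034--1070.
\bibitem{rt} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{Proc. SODA} (2012).
\bibitem{roth} K.~Roth. On certain sets of integers. \emph{J. London Math. Soc.} 28 (1953), 104--109.
\bibitem{simpson} S.~Simpson. \emph{Subsystems of Second Order Arithmetic}, second edition. Cambridge University Press, 2009.
\bibitem{varnavides} P.~Varnavides. On certain sets of positive density. \emph{J. London Math. Soc.} 34 (1959), 358--360.
\end{thebibliography}

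\end{document}
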